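# Exact tail asymptotics for the exit place and exit time of Brownian motion from parabola-shaped regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bañuelos and Carroll found the logarithmic asymptotics of the tail of the exit place of Brownian motion from $\{|Y|<Ax^\alpha\}\subset\mathbb R^n$. We find the tail itself up to a factor $1+o(1)$, in every dimension. This answers a question of Bañuelos and DeBlassie. The result extends to horns with an arbitrary bounded connected cross-section and a class of profiles that contains every sublinear concave function. For power profiles and smooth cross-sections we also find the tail of the exit time up to $1+o(1)$, sharpening a theorem of Lifshits and Shi. Both critical exponential moments are infinite.

## 1. Introduction

### 1.1 Previous results

Let $B$ be standard Brownian motion in $\mathbb R^n$, $n\ge2$, and let $\tau$ be its exit time from a domain. Consider
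$$\mathcal P_\alpha=\{(x,Y)\in\mathbb R\times\mathbb R^{n-1}:x>0,\ |Y|<Ax^\alpha\},\qquad 0<\alpha<1,\ A>0.$$
Bañuelos and Carroll [BC, Theorem 3] proved that
$$\log P_z(|B_\tau|>t)\sim-\frac{\sqrt\lambda}{A(1-\alpha)}\,t^{1-\alpha},\tag{1.1}$$
where $\lambda$ is the first Dirichlet eigenvalue of the unit ball of $\mathbb R^{n-1}$. For $n=2$, Warschawski's conformal mapping estimates [W] give much more, and [BC] used them to show that the critical exponential moment is infinite. The critical case was left open for $n\ge3$.

Bañuelos and DeBlassie [BD, §1] asked whether the logarithm can be removed from (1.1). DeBlassie [D] later found the decay rate for domains with more general sublinear profiles.

For the exit time, after work of Bañuelos, DeBlassie and Smits [BDS] and Li [Li], Lifshits and Shi [LS] proved that
$$\log P_z(\tau>t)\sim-l\,t^{(1-\alpha)/(1+\alpha)}\tag{1.2}$$
with an explicit constant $l$. As noted in [BC], this leaves the critical moment undecided even for the planar parabola. I know of no earlier asymptotic equivalent for the exit place tail when $n\geq3$, or for the exit time tail in any dimension.

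### 1.2 New results

Let $\Omega\subset\mathbb R^{n-1}$ be nonempty, bounded, open and connected. No boundary regularity is assumed. Let $\lambda=\lambda_1<\lambda_2\le\cdots$ be its Dirichlet eigenvalues, with orthonormal eigenfunctions $\varphi_j$, and let $\varphi=\varphi_1>0$. Put
$$\kappa=\sqrt\lambda,\qquad c_\Omega=\int_\Omega\varphi,\qquad m=\frac{n-2}2 .$$
Let $a:[x_0,\infty)\to(0,\infty)$ be locally Lipschitz, with $a'(x)\to0$ as $x\to\infty$. A *horn* with profile $a$ is a connected open set $D\subset\mathbb R^n$ such that $D\cap\{x\le x_0\}$ is bounded and
$$D\cap\{x>x_0\}=\{(x,a(x)y):x>x_0,\ y\in\Omega\}.$$

For $a(x)=Ax^\alpha$ with $0<\alpha<1$, define
$$\gamma=\frac\kappa A,\qquad\theta=\frac{1-\alpha}{1+\alpha},\qquad I_0=\sqrt\pi\,\frac{\Gamma(\frac{1+\alpha}{2\alpha})}{\Gamma(\frac1{2\alpha})},\qquad l=\frac{(\gamma I_0^{\alpha})^{2/(1+\alpha)}}{2\theta},\qquad L_0(t)=\Big(\frac{\gamma t}{I_0}\Big)^{\frac1{1+\alpha}},$$
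$$H(x)=a(x)^{-m}\exp\Big(\frac{\gamma x^{1-\alpha}}{1-\alpha}\Big),\qquad g(t)=\frac{a(L_0(t))^m}{\sqrt{(1+\alpha)I_0}}\;e^{-lt^\theta}.$$

**Theorem A.** *Let $D$ be a horn with profile $Ax^\alpha$, for example $\mathcal P_\alpha$. There is a positive harmonic function $h$ on $D$ with the following properties.*

1. *For every $z\in D$, as $t\to\infty$,*
$$P_z(|B_\tau|>t)\sim\frac{c_\Omega}2\,h(z)\,(At^\alpha)^{(n-2)/2}\exp\Big(-\frac{\sqrt\lambda\,t^{1-\alpha}}{A(1-\alpha)}\Big).$$
2. *If $\partial\Omega$ is $C^\infty$, then for every $z\in D$,*
$$P_z(\tau>t)\sim c_\Omega\,h(z)\,g(t).$$
*In this case $h$ vanishes at the regular points of $\partial D$, and $h(x,a(x)y)\sim H(x)\varphi(y)$ as $x\to\infty$, uniformly in $y\in\Omega$.*

On $\mathcal P_\alpha$ the last two properties determine $h$, by the maximum principle. For the planar parabola $\{Y^2<x\}$, writing $z=x+iY$, they give $h(z)=2\operatorname{Re}\cosh(\pi\sqrt{z-1/4})$. Hence
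$$P_z(\tau>t)\sim\frac{16}{\sqrt{3\pi^3}}\operatorname{Re}\cosh\big(\pi\sqrt{z-1/4}\big)\,e^{-3\pi^2t^{1/3}/8}.$$

Integrating the tails settles both critical cases.

**Corollary.** *For $D=\mathcal P_\alpha$, $q\in\mathbb R$ and $q_*=1-\alpha+\alpha m>0$,*
$$E_z\big[(1+|B_\tau|)^{-q}e^{\gamma|B_\tau|^{1-\alpha}/(1-\alpha)}\big]<\infty\iff q>q_*,$$
$$E_z\big[(1+\tau)^{-q}e^{l\tau^\theta}\big]<\infty\iff q>\frac{q_*}{1+\alpha}.$$
*In particular, both expectations are infinite for $q=0$.*

For general profiles, $\kappa$ must be replaced by the exponent of the tangent cone. For $c\neq0$, let $\Lambda(c)$ be the first Dirichlet eigenvalue of
$$\Sigma_c=\{(1,cy)/|(1,cy)|:y\in\Omega\}\subset S^{n-1},$$
and set
$$\mu(c)=|c|\sqrt{\Lambda(c)+m^2},\qquad\mu(0)=\kappa.$$
We use the condition
$$\int_{x_0}^\infty\Big(\frac{(a'-b)^2}{a}+a\,b'^2\Big)dx<\infty\quad\text{for some locally absolutely continuous }b.\tag{S}$$
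It holds if $\int a'^2/a<\infty$. It also holds if $a'$ has bounded variation (see §2.1), and hence whenever $a$ is concave or convex.

**Theorem B.** *Let $D$ be a horn and let $z\in D$. Let $X$ be the first coordinate of $B_\tau$, and put $s(t)=\int_{x_0}^t dx/a(x)$.*

1. *We have $P_z(|B_\tau|>t)\sim P_z(X>t)$ and $\log P_z(X>t)\sim-\kappa s(t)$. Given $X>t$, the law of $(B_\tau-(t,0))/a(t)$ converges to $\kappa e^{-\kappa\sigma}1_{\{\sigma>0\}}d\sigma\otimes\nu$. Here $\nu=(\Delta+\lambda)\varphi/(\lambda c_\Omega)$, with $\varphi$ extended by zero, is a probability measure on $\partial\Omega$.*
2. *Under (S) there is a positive harmonic function $h_0$ on $D$ such that*
$$P_z(|B_\tau|>t)\sim\frac{c_\Omega}2\,h_0(z)\,a(t)^m\exp\Big(-\int_{x_0}^t\frac{\mu(a'(x))}{a(x)}\,dx\Big).$$
3. *Under (S), the quantity $a(t)^{-m}e^{\kappa s(t)}P_z(|B_\tau|>t)$ has a finite limit. The limit is positive if and only if $\int^\infty a'^2/a<\infty$.*

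For example, the cone correction cannot be dropped when $a(x)=x/\log x$.

**Methods and credit.** Harmonic functions in horns and near irregular boundary points have long been studied; see [VM, CL, KM]. The spectral splitting in §2 follows the classical approach of Levinson [Le] and Hartman and Wintner [HW], which Kozlov and Maz'ya [KM] developed for elliptic equations. In §4 we correct a WKB approximation to obtain sub- and supersolutions whose ratio tends to one at infinity. None of the cited results is needed in the proofs.

## 2. The Green function far out in the horn

### 2.1 Straightening the horn

Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$. Use the coordinates $s=s(x)$ and $y=Y/a(x)$. Since $a(x)=o(x)$, we have $s(x)\to\infty$. Put
$$\epsilon(s)=a'(x)=\frac{d}{ds}\log a,\qquad T=y\cdot\nabla_y+m.$$
The operator $T:H_0^1(\Omega)\to L^2(\Omega)$ is bounded.

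If $u=a^{-m}v(s,y)$ and $\tilde u=a^{-m}\tilde v(s,y)$, the chain rule gives
$$\int\nabla u\cdot\nabla\tilde u\,dx\,dY=Q_\epsilon(v,\tilde v):=\int\Big(\langle v'-\epsilon Tv,\tilde v'-\epsilon T\tilde v\rangle+\langle\nabla v,\nabla\tilde v\rangle\Big)ds.\tag{2.1}$$
On the right, the prime is $\partial_s$ and $\nabla=\nabla_y$. With $p=v'-\epsilon Tv$, Laplace's equation takes the weak form
$$\frac d{ds}\langle p,\zeta\rangle=\langle\nabla v,\nabla\zeta\rangle-\epsilon\langle p,T\zeta\rangle,\qquad\zeta\in H_0^1(\Omega).\tag{2.2}$$

We smooth the slope by setting
$$\beta(s)=\int_0^se^{r-s}\epsilon(r)\,dr,\qquad\delta=\epsilon-\beta=\beta'.$$
Both $\beta$ and $\delta$ tend to zero.

The map $\epsilon\mapsto\delta$ is linear and bounded on $L^2$. If $\epsilon$ is locally of bounded variation, then
$$\delta(s)=e^{-s}\epsilon(0)+\int_0^se^{r-s}\,d\epsilon(r).$$
By Young's inequality, this is in $L^2$ if $\epsilon$ is locally absolutely continuous with $\epsilon'\in L^2$, or if $\epsilon$ has finite total variation. Condition (S) says that $\epsilon=\epsilon_1+\epsilon_2$ with $\epsilon_1,\epsilon_2'\in L^2(ds)$. Therefore
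$$\text{(S) holds}\iff\delta\in L^2(0,\infty),$$
where for the converse we take $\epsilon_2=\beta$. In particular, bounded variation of $a'$ implies (S).

### 2.2 Constant slope

If $\epsilon\equiv c$, then $e^{\omega s}f(y)$, with $f\in H_0^1(\Omega)$, solves (2.2) exactly when
$$\mathcal Q_{c,\omega}(f,\zeta):=\langle\nabla f,\nabla\zeta\rangle-\langle(\omega-cT)f,(\omega+cT)\zeta\rangle=0\quad\text{for all }\zeta\in H_0^1(\Omega).\tag{2.3}$$

**Lemma 1.** *Near $c=0$, the function $\mu$ is analytic and even, and $\mu(c)^2\ge\lambda+c^2/4$. In particular, $\mu(c)-\kappa\asymp c^2$. There are analytic families $f_c^\pm\in H_0^1(\Omega)$ solving (2.3) with $\omega=\pm\mu(c)$, such that $f_0^\pm=\varphi$ and $\langle f^\pm_c,\varphi\rangle=1$.*

*Proof.* At $(c,\omega,f)=(0,\pm\kappa,\varphi)$, the derivative of (2.3) in $(\omega,f)$ is
$$(\dot\omega,\dot f)\mapsto(-\Delta-\lambda)\dot f\mp2\kappa\dot\omega\varphi.$$
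This is an isomorphism from $\mathbb R\times(H_0^1\cap\varphi^\perp)$ onto $H^{-1}$. The implicit function theorem gives locally unique analytic branches $(\omega_\pm(c),f_c^\pm)$.

Since $\mathcal Q_{c,\omega}(f,\zeta)=\mathcal Q_{c,-\omega}(\zeta,f)$, both $\omega_+$ and $-\omega_-$ are roots of the quadratic $\omega\mapsto\mathcal Q_{c,\omega}(f_c^+,f_c^-)$. This quadratic is close to $\lambda-\omega^2$, so $\omega_-=-\omega_+$. The symmetry $\mathcal Q_{c,\omega}=\mathcal Q_{-c,-\omega}$ then shows that $\omega_+$ is even.

For $c>0$, apply (2.1) with $a(x)=cx$. It shows that $x^{\omega_+/c-m}f_c^+(Y/(cx))$ is a homogeneous harmonic function in the cone over $\Sigma_c$. Its restriction to $\Sigma_c$ lies in $H_0^1(\Sigma_c)$. Hence $\omega_+^2/c^2-m^2$ is a Dirichlet eigenvalue of $\Sigma_c$.

In the coordinates $y$, the metric of $\Sigma_c$ is $c^2(1+O(c^2))|dy|^2$. By min–max, $c^2$ times its $j$th eigenvalue tends to $\lambda_j$. Since $\omega_+^2\to\lambda_1$, our eigenvalue is the first one for small $c$. Thus $\omega_+=\mu$.

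Finally, integration by parts gives $\langle Tf,f\rangle=-\frac12\|f\|^2$. Taking $\zeta=f=f_c^+$ in (2.3), we get
$$\mu^2\|f\|^2=\|\nabla f\|^2+c^2\|Tf\|^2\ge(\lambda+c^2/4)\|f\|^2.\qquad\square$$

### 2.3 The shape of the Green function

Let $E=L^2(\mathbb R_+;H_0^1(\Omega))\cap H^1(\mathbb R_+;L^2(\Omega))$, with inner product $Q_0$. Let $E_0=\{w\in E:w(0)=0\}$. This is the closure in $E$ of $C_c^\infty((0,\infty)\times\Omega)$.

Fix $c_0>0$ so small that Lemma 1 holds on $[-c_0,c_0]$, and that $Q_\epsilon(w,w)\ge\frac12\|w\|_E^2$ whenever $\|\epsilon\|_\infty\le c_0$. For such $\epsilon$, let $\Pi_\epsilon w$ be the unique element of $w+E_0$ that is $Q_\epsilon$-orthogonal to $E_0$.

Suppose $|c|\le c_0$ and $\tilde w=\Pi_cw$. Then $f=\Pi_\epsilon w-\tilde w\in E_0$ satisfies $Q_\epsilon(f,f)=(Q_c-Q_\epsilon)(\tilde w,f)$. Hence
$$\|\Pi_\epsilon w-\Pi_cw\|_E^2\le C\int_0^\infty|\epsilon-c|^2\big(\|\tilde w'\|^2+\|\nabla\tilde w\|^2\big)\,ds.\tag{2.4}$$

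The horn $D$ lies in a half-space. So $\tau<\infty$ almost surely, and $D$ has a Green function $G$ for $-\Delta$. Fix $z\in D$ and write $G(z,\cdot)=a^{-m}v(s,y)$. For large integers $k$, put $v_k=v(k+\cdot)$ and $\epsilon_k=\epsilon(k+\cdot)$.

We claim that $v_k\in E$. Exhaust $D$ by smooth bounded domains. Their Green functions $G_j(z,\cdot)$, extended by zero, increase to $G(z,\cdot)$. By Green's formula, their Dirichlet integrals outside a small ball about $z$ are integrals over its boundary sphere, and so are bounded. Now (2.1), coercivity and weak compactness give $v_k\in E$. Harmonicity gives $\Pi_{\epsilon_k}v_k=v_k$.

Define
$$\ell(w)=\langle w(0),\varphi\rangle,\qquad\ell_k=\ell(v_k)>0,\qquad r_c=e^{-\mu(c)s}f_c^-\in E,\qquad c_k=\beta(k),$$
$$\rho_k=\|v_k/\ell_k-r_{c_k}\|_E,\qquad d_k^2=\int_0^\infty\delta(k+s)^2e^{-\kappa s}ds.$$
Since $|\epsilon(k+s)-c_k|\le|\delta(k+s)|+\int_0^s|\delta(k+r)|\,dr$, Cauchy–Schwarz gives
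$$\int_0^\infty|\epsilon_k-c_k|^2e^{-2\kappa s}ds\le Cd_k^2,\qquad\sup_{[k,k+1]}|\beta-c_k|\le Cd_k.\tag{2.5}$$
Also $d_k\to0$, and $\sum d_k^2<\infty$ under (S).

**Lemma 2.** *We have $\rho_k\to0$ and $\ell_{k+1}/\ell_k\to e^{-\kappa}$. Under (S), $\sum\rho_k^2<\infty$.*

*Proof.* Let $\mathsf Sw=w(1+\cdot)$, $M_k=\mathsf S\Pi_{\epsilon_k}$ and $M=\mathsf S\Pi_0$. Then $v_{k+1}=M_kv_k$, and $\|M_k-M\|\to0$ by (2.4).

The functions $e_j=e^{-\sqrt{\lambda_j}s}\varphi_j$ satisfy $Q_0(w,e_j)=\sqrt{\lambda_j}\langle w(0),\varphi_j\rangle$. They therefore form an orthogonal basis of $E_0^\perp$. The operator $M$ vanishes on $E_0$, and $Me_j=e^{-\sqrt{\lambda_j}}e_j$. So $M$ is compact and self-adjoint.

We first show that $v_k/\ell_k$ has a bounded subsequence. Harnack's inequality along the horn gives $\|v_k\|_E\ge e^{-Ck}$ for large $k$. Hence there is $c>0$ with $\|v_{k+1}\|_E\ge c\|v_k\|_E$ for infinitely many $k$. By compactness of $M$, along a subsequence of these,
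$$\frac{v_{k+1}}{\|v_k\|_E}=M\frac{v_k}{\|v_k\|_E}+o(1)$$
converges to a nonzero, nonnegative $w\in E_0^\perp$. Since $\langle w(s),\varphi\rangle=e^{-\kappa s}\ell(w)$, we must have $\ell(w)>0$. So for some $R\ge1$, the vector $v_k/\ell_k$ lies infinitely often in
$$\mathcal B=\{w:\ell(w)=1,\ \|w-e_1\|_E\le R\}.$$

On $\mathcal B$, the maps $\mathcal N_k(w)=M_kw/\ell(M_kw)$ converge uniformly, together with their derivatives, to $w\mapsto e^\kappa Mw$. The limit map fixes $e_1$ and has Lipschitz constant $e^{\kappa-\sqrt{\lambda_2}}<1$ on $\mathcal B$. So for large $k$, $\mathcal N_k$ maps $\mathcal B$ into itself, with Lipschitz constant at most a fixed $\vartheta<1$. Consequently $v_k/\ell_k\in\mathcal B$ for all large $k$. Also $r_{c_k}\in\mathcal B$ for large $k$.

We have $\Pi_cr_c=r_c$ and $\mathsf Sr_c=e^{-\mu(c)}r_c$. By (2.4), (2.5) and $\mu\ge\kappa$,
$$\mathcal N_k(r_{c_k})=r_{c_k}+O(d_k)=r_{c_{k+1}}+O(d_k).$$
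Therefore $\rho_{k+1}\le\vartheta\rho_k+Cd_k$, which gives both assertions about $\rho_k$. Finally, $\ell_{k+1}/\ell_k=\ell(M_kv_k/\ell_k)\to\ell(Me_1)=e^{-\kappa}$. $\square$

### 2.4 The size of the Green function

**Proposition 3.** *There is a function $W=W_z$, positive for large $s$, such that as $s\to\infty$,*
$$\frac{v(s+\sigma,y)}{W(s)}\to\frac{e^{-\kappa\sigma}\varphi(y)}{2\kappa}\quad\text{in }L^2_{\rm loc}(\mathbb R;L^2(\Omega)),\qquad\frac{W(s+1)}{W(s)}\to e^{-\kappa}.\tag{2.6}$$
*Under (S), the limit $h_0(z)=\lim_{s\to\infty}W_z(s)\exp\int_0^s\mu(\epsilon)$ exists and is a positive harmonic function of $z$.*

*Proof.* Put $q_c=(\mu(c)-cT)f_c^+$. Define bounded linear functionals on $H_0^1\times L^2$ by
$$\mathcal W_c(v,p)=\langle v,q_c\rangle-\langle p,f_c^+\rangle,\qquad\mathcal K_c(v,p)=\langle Tv,q_c\rangle+\langle p,Tf_c^+\rangle+\partial_c\mathcal W_c(v,p).$$
Let $Z(s)=(v(s),p(s))$, and define the Wronskian $W(s)=\mathcal W_{\beta(s)}(Z(s))$.

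We have $v\in H^1_{\rm loc}(L^2)$, and $p\in H^1_{\rm loc}(H^{-1})$ by (2.2). Thus $W$ has a locally absolutely continuous version. Differentiate it using $v'=p+\epsilon Tv$, equation (2.2), and the identity $\langle\nabla f_\beta^+,\nabla v\rangle=\langle q_\beta,(\mu(\beta)+\beta T)v\rangle$ from (2.3). Since $\epsilon-\beta=\beta'=\delta$, the result is
$$W'=-\mu(\beta)W+\delta\,\mathcal K_\beta(Z).\tag{2.7}$$

Let $Z_c=(f_c^-,-(\mu(c)+cT)f_c^-)$, so that $\mathcal W_0(Z_0)=2\kappa$. By (2.5) and the definition of $\rho_k$, on $[k,k+1]$ we have
$$Z(s)=\ell_k\big[e^{-\mu(c_k)(s-k)}Z_{\beta(s)}+\mathcal E(s)\big],\qquad\|\mathcal E\|_{L^2(k,k+1;H_0^1\times L^2)}\le C(\rho_k+d_k).\tag{2.8}$$
Hence $W(k+\sigma)/\ell_k\to2\kappa e^{-\kappa\sigma}$ in $L^2(0,1)$. By (2.7) these functions are bounded in $H^1(0,1)$, so the convergence is uniform. Together with Lemma 2, this gives positivity of $W$ and (2.6).

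Set $\Phi(c)=\mathcal K_c(Z_c)/\mathcal W_c(Z_c)$. The functional $\mathcal K_c-\Phi(c)\mathcal W_c$ annihilates $Z_c$. So (2.8) gives $\mathcal K_\beta(Z)/W=\Phi(\beta)+O(\|\mathcal E\|)$. Also $\mu(\epsilon)=\mu(\beta)+\mu'(\beta)\delta+O(\delta^2)$. Equation (2.7) becomes
$$(\log W)'+\mu(\epsilon)=(\Phi+\mu')(\beta)\,\beta'+O\big(\delta^2+\|\mathcal E\|^2\big).$$
The first term on the right is the derivative of a $C^1$ function of $\beta$, and $\beta\to0$. Under (S) the second term is integrable, by Lemma 2 and (2.8). Hence $h_0(z)$ exists in $(0,\infty)$.

Finally, $h_0(z)=\lim_k2\kappa\ell_k(z)\exp\int_0^k\mu(\epsilon)$. Each $\ell_k(z)$ is an integral of $G(z,\cdot)$ against a positive measure on the cross-section $s=k$. It is therefore positive and harmonic in $z$ to the left of that section. By Harnack's theorem, $h_0$ is harmonic. $\square$

## 3. The exit place: proofs of Theorems B and A(1)

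Put
$$\Psi_t(x,Y)=\frac{(x-t,Y)}{a(t)},\qquad N(t)=a(t)^mW(s(t)),\qquad G_t=a(t)^{n-2}\,G(z,\Psi_t^{-1}(\cdot)),$$
with $G$ extended by zero outside $D$.

Since $a'\to0$, we have $a(t+\sigma a(t))/a(t)\to1$ locally uniformly in $\sigma$. So the change from the coordinates $\Psi_t$ to the coordinates $(s-s(t),y)$ tends to the identity locally uniformly, and its Jacobian tends to $1$. Thus (2.6) gives
$$\frac{G_t}{N(t)}\to\frac{e^{-\kappa\sigma}\varphi(y)}{2\kappa}\quad\text{in }L^1_{\rm loc}(\mathbb R^n).\tag{3.1}$$

Let $\omega_t$ be the law of $\Psi_t(B_\tau)$. For $f\in C_c^\infty(\mathbb R^n)$ and large $t$ we have $f(\Psi_tz)=0$. Dynkin's formula then gives $\int f\,d\omega_t=\int G_t\,\Delta f$. By (3.1),
$$\frac{\omega_t}{N(t)}\to\frac{e^{-\kappa\sigma}}{2\kappa}\,d\sigma\otimes(\Delta+\lambda)\varphi=\frac{c_\Omega}2\,\kappa e^{-\kappa\sigma}d\sigma\otimes\nu\tag{3.2}$$
as distributions.

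The left sides are positive measures, so $\nu$ is a positive measure and the convergence is vague. The measure $\nu$ is supported on $\partial\Omega$. Testing it against a function equal to $1$ near $\overline\Omega$ shows that its mass is $1$.

Define $t_j$ by $s(t_j)=s(t)+j$. Then $(t_1-t)/a(t)\to1$ and $N(t_1)/N(t)\to e^{-\kappa}$. Within any slab $|\sigma|\le C$, the supports of $\omega_t$ are uniformly bounded for large $t$. So (3.2) yields
$$P_z(t<X\le t_1)\sim\tfrac12c_\Omega(1-e^{-\kappa})N(t).$$
Apply this at every $t_j$ and sum the resulting asymptotically geometric series:
$$P_z(X>t)\sim\tfrac12c_\Omega N(t).\tag{3.3}$$
Together, (3.2) and (3.3) give the conditional limit law. Since $\log a=o(s)$ and $\log W(s)\sim-\kappa s$, we also get $\log P_z(X>t)\sim-\kappa s(t)$.

If $|B_\tau|>t\ge X$ and $t$ is large, then $X$ is large and
$$t-X\le Ca(X)^2/X=o(a(X)).$$
It follows that $t-X=o(a(t))$, uniformly on this event. By (3.2), the event has probability $o(N(t))$. This proves B(1).

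Part B(2) follows from (3.3) and Proposition 3. Part B(3) follows because $\mu(c)-\kappa\asymp c^2$ near $0$.

For $a=Ax^\alpha$ we have $\int^\infty a'^2/a<\infty$. Hence
$$h(z):=\lim_{t\to\infty}N(t)H(t)\tag{3.4}$$
exists and is a positive constant multiple of $h_0(z)$. Now (3.3) and B(1) prove A(1). $\square$

## 4. The exit time: proof of Theorem A(2)

From now on $a(x)=Ax^\alpha$ and $\partial\Omega$ is smooth. The local notation of §2 is no longer in force. Put
$$u(t,z)=P_z(\tau>t),\qquad\mathcal L=\partial_t-\tfrac12\Delta,\qquad V(\xi)=\frac{\lambda}{2a(\xi)^2}=\frac{\gamma^2}{2\xi^{2\alpha}}.$$
By Hopf's lemma, $\varphi\asymp\operatorname{dist}(\cdot,\partial\Omega)$.

### 4.1 A one-dimensional approximate solution

For $0\le r\le1$, let
$$I(r)=\int_r^1\frac{x^\alpha\,dx}{\sqrt{1-x^{2\alpha}}},\qquad j(r)=r^{1+\alpha}+(1+\alpha)I(r)\sqrt{1-r^{2\alpha}}.$$
Then $I(0)=I_0$. The function $j$ is positive and continuous on $[0,1]$, with $j(0)=(1+\alpha)I_0$ and $j(1)=1$. It is smooth on $(0,1]$, because $I(r)/\sqrt{1-r}$ is smooth at $1$. All the functions $(r\partial_r)^ij$ are bounded.

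For $t,\xi>0$, define $L=L(t,\xi)>\xi$ and $r=\xi/L$ by
$$t=\int_\xi^L\frac{dx}{\sqrt{2(V(x)-V(L))}}=\frac{L^{1+\alpha}I(r)}\gamma.\tag{4.1}$$
Equivalently, $\gamma t\,\xi^{-1-\alpha}=r^{-1-\alpha}I(r)$. The right side decreases strictly from $\infty$ to $0$, so $L$ is well defined and smooth. Set
$$w=\sqrt{2(V(\xi)-V(L))}=\gamma\xi^{-\alpha}\sqrt{1-r^{2\alpha}},\qquad S=tV(L)+\int_\xi^L\sqrt{2(V(x)-V(L))}\,dx,$$
$$J=r^{-\alpha m}j(r)^{-1/2},\qquad F=Je^{-S}.$$

**Lemma 4.** *For $t>0$ and $\xi\ge1$ the following hold.*

*(a) Uniformly in $t$, we have $F_\xi/F=w+O(\xi^{-1})$, $F_{\xi\xi}/F=O(\xi^{-2\alpha})$, and*
$$F_t-\tfrac12F_{\xi\xi}-\frac{\alpha(n-1)}{2\xi}F_\xi+VF=O(\xi^{-2}F).$$

*(b) As $t\to\infty$, $F(t,\xi)/g(t)\to H(\xi)$ locally uniformly. For $t\ge1$, $F/g\le Ce^{C\xi}$.*

*(c) For fixed $M>0$, $F(Ma(\xi)^2,\xi)\to e^{-\lambda M/2}$ as $\xi\to\infty$.*

*Proof.* (a) By (4.1), the expression defining $S$ is stationary in $L$. Hence $S_t=V(L)$ and $S_\xi=-w$, so
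$$S_t+\tfrac12w^2=V(\xi).\tag{4.2}$$
Differentiating (4.1) gives $L_\xi=r^\alpha/j(r)$ and $L_t=wL_\xi$. Thus $J=(L/\xi)^{\alpha(n-1)/2}L_\xi^{1/2}$.

The operator $\mathcal D=\partial_t-w\partial_\xi$ satisfies $\mathcal DL=0$ and $\mathcal DL_\xi=w_\xi L_\xi$. Therefore
$$\mathcal D\log J=\frac{\alpha(n-1)}{2\xi}w+\frac12w_\xi.\tag{4.3}$$
By (4.2) and (4.3), the left side of the display in (a) equals
$$-F\Big(\frac{J_{\xi\xi}}{2J}+\frac{\alpha(n-1)J_\xi}{2\xi J}\Big).$$
Moreover,
$$\xi r_\xi=r\Big(1-\frac{r^{1+\alpha}}{j}\Big)=\frac{(1+\alpha)\,rI\sqrt{1-r^{2\alpha}}}{j}.$$
The first expression shows that $J_\xi/J=O(\xi^{-1})$ and $J_{\xi\xi}/J=O(\xi^{-2})$. The second shows that $w_\xi=O(\xi^{-1-\alpha})$. This proves (a).

(b) As $\xi\downarrow0$, $L\to L_0(t)$, and $S(t,0)=\int_0^tV(L_0(t'))\,dt'=lt^\theta$. Hence
$$\frac Fg=a(\xi)^{-m}\Big(\frac L{L_0}\Big)^{\alpha m}\Big(\frac{j(0)}{j(r)}\Big)^{1/2}\exp\int_0^\xi w(t,x)\,dx.$$
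Since $L_\xi$ is positive and bounded, $L_0\le L\le L_0+C\xi$. Also $w(t,x)\uparrow\gamma x^{-\alpha}$ as $t\to\infty$. Both claims follow.

(c) Here $t\xi^{-1-\alpha}\to0$, so $r\to1$ and $J\to1$. We have $tV(L)=r^{2\alpha}\lambda M/2$. By (4.1), the integral in $S$ is at most $w^2t=\lambda M(1-r^{2\alpha})$, which tends to $0$. $\square$

### 4.2 Sub- and supersolutions

For $z=(x,Y)$, let
$$\xi=\sqrt{x^2+\alpha|Y|^2},\qquad y=Y/a(x).$$
These coordinates satisfy $\nabla\xi\cdot\nabla y_i=0$ exactly. For large $\xi$ in $\overline D$ and $f\in C^2(\overline\Omega)$, direct calculation gives
$$x=\xi\,(1+O(\xi^{2\alpha-2})),\qquad|\nabla\xi|^2=1+O(\xi^{2\alpha-2}),\qquad\Delta\xi=\frac{\alpha(n-1)}\xi+O(\xi^{2\alpha-3}),$$
$$\Delta[f(y)]=a(\xi)^{-2}(\Delta f)(y)+O(\xi^{-2}).$$

Suppose that $Q(t,\xi)$ is smooth and that $\partial_\xi^iQ=O(\xi^{-k-i})$ for $i=0,1,2$, uniformly in $t$. These identities and Lemma 4(a) give
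$$\mathcal L[FQf(y)]=F\Big\{(Q_t-wQ_\xi)f-\frac Q{2a(\xi)^2}(\Delta+\lambda)f+O(\xi^{-2-k})\Big\}.\tag{4.4}$$
We apply (4.4) three times. Below, $o(1)$ refers to $\xi\to\infty$, uniformly in $t$ and $y$.

First, $|\mathcal L[F\varphi]|\le C\xi^{-2}F$.

Second, let $\psi$ solve $-\Delta\psi=2A^2$ in $\Omega$, with $\psi=0$ on $\partial\Omega$. Then $0\le\psi\le C\varphi$, and
$$\mathcal L[F\xi^{2\alpha-2}\psi]\ge\xi^{-2}F\,(1-C\varphi-o(1)).$$

Third, let $R=\xi^{\alpha-1}-(\xi^{1+\alpha}+t)^{-\theta}$. Then $0\le R\le\xi^{\alpha-1}$, and $R$ is admissible in (4.4) with $k=1-\alpha$. We have
$$R_t=\theta(\xi^{1+\alpha}+t)^{-\frac2{1+\alpha}}>0,\qquad-R_\xi=(1-\alpha)\xi^\alpha\big[\xi^{-2}-(\xi^{1+\alpha}+t)^{-\frac2{1+\alpha}}\big]\ge0.$$
If $t\le\xi^{1+\alpha}$, then $R_t\ge c\xi^{-2}$. If $t\ge\xi^{1+\alpha}$, then $r$ is bounded away from $1$, so $w\ge c\xi^{-\alpha}$ and $-wR_\xi\ge c\xi^{-2}$. In both cases,
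$$\mathcal L[FR\varphi]\ge\xi^{-2}F\,(c\varphi-o(1)).$$

Now choose $K_2$, then $K_1$, then $\xi_0$ sufficiently large. The functions
$$U_\pm=F\big[\varphi\pm(K_1R\varphi+K_2\xi^{2\alpha-2}\psi)\big]$$
then satisfy, for all $t>0$ and $\xi\ge\xi_0$,
$$\pm\mathcal LU_\pm\ge\xi^{-2}F,\qquad U_\pm=F\varphi\,(1+O(\xi^{\alpha-1})).\tag{4.5}$$

We next extend these barriers to all of $D$. Let $\eta(\xi)\in[0,1]$ be smooth, equal to $0$ for $\xi\le\xi_0$ and to $1$ for $\xi\ge\xi_0+1$. By Lemma 4(a),(b),
$$|\mathcal L(\eta U_\pm)|\le C_0g(t)\qquad\text{for }\xi\le\xi_0+1,\ t\ge1.$$
Choose $0\le\chi_0\in C_c^\infty(\mathbb R^n)$ such that $\chi_0>0$ and $-\frac12\Delta\chi_0=C_0+1$ on the closed unit ball. Put $C_1=\frac12\|\Delta\chi_0\|_\infty$.

Choose $\rho$ so large that $\xi>\xi_0+1$ and $\xi^{-2}H(\xi)\ge C_1+2$ on $\overline D\cap\{|z|\ge\rho\}$. Define
$$\chi(z)=\rho^2\chi_0(z/\rho),\qquad\widetilde U_\pm=\eta U_\pm\pm g(t)\chi.$$

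Since $g'/g\to0$, for large $t$ we have $\mathcal L(g\chi)\ge C_0g$ on $\{|z|\le\rho\}$, and $\mathcal L(g\chi)\ge-(C_1+1)g$ everywhere. On $\overline D\cap\operatorname{supp}\chi\cap\{|z|\ge\rho\}$, Lemma 4(b) gives $\xi^{-2}F\ge(C_1+1)g$ for large $t$. So there is $t_0\ge1$ such that
$$\pm\mathcal L\widetilde U_\pm\ge0\ \text{ in }D,\qquad\pm\widetilde U_\pm\ge0\ \text{ on }\partial D,\qquad\text{for }t\ge t_0.\tag{4.6}$$

### 4.3 Matching with the initial condition

**Lemma 5.** *For each $\varepsilon\in(0,1)$ there are $M>0$ and $t_1\ge t_0$ such that*
$$(1-\varepsilon)c_\Omega\widetilde U_-\le u\le(1+\varepsilon)c_\Omega\widetilde U_+\qquad\text{whenever }t=Ma(\xi)^2\ge t_1.$$

*Proof.* Let $u_\Omega(T,y)$ be the probability that Brownian motion in $\mathbb R^{n-1}$, started at $y$, stays in $\Omega$ up to time $T$. The eigenfunction expansion gives $e^{\lambda M/2}u_\Omega(M,\cdot)\to c_\Omega\varphi$ in $C^1(\overline\Omega)$ as $M\to\infty$. Fix $M$ so that the ratio of these two functions is within $\varepsilon/2$ of $1$ throughout $\Omega$.

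Put $u_x(T,y)=u\big(a(x)^2T,(x,a(x)y)\big)$. As $x\to\infty$, the rescaled domains $\Psi_x(D)$ converge locally smoothly to $\mathbb R\times\Omega$. Brownian motion almost surely leaves this open cylinder and its closure at the same time, and that time has no atoms. By Brownian scaling, $u_x\to u_\Omega$ pointwise.

Since $0\le u\le1$, boundary Schauder estimates in $\Psi_x(D)$ bound $u_x$ in $C^2([M/2,2M]\times\overline\Omega)$. So the convergence holds in $C^1$. All these functions vanish on $\partial\Omega$, hence $(u_x-u_\Omega)/\varphi\to0$ uniformly on $[M/2,2M]\times\Omega$.

Finally, on the surface $t=Ma(\xi)^2$ we have $t/a(x)^2\to M$. There $\widetilde U_\pm/\varphi\to e^{-\lambda M/2}$ uniformly, by (4.5) and Lemma 4(c). $\square$

Fix such $\varepsilon$, $M$ and $t_1$, and suppose $t>\max(t_1,Ma(\xi(z))^2)$. Let $\sigma$ be the first time $T$ at which
$$t-T=\max\big(t_1,Ma(\xi(B_T))^2\big).$$
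Up to time $\sigma$ the path stays in a bounded set. The strong Markov property, Itô's formula and (4.6) give
$$u(t,z)=E_z[u(t-\sigma,B_\sigma);\sigma<\tau],\qquad\pm\widetilde U_\pm(t,z)\ge\pm E_z[\widetilde U_\pm(t-\sigma,B_\sigma);\sigma<\tau].\tag{4.7}$$
On $\{\sigma<\tau\}$, the stopped point lies either on the surface in Lemma 5 or in $\{t_1\}\times K$. Here $K=D\cap\{Ma(\xi)^2\le t_1\}$ is bounded.

*An a priori bound.* We have $u\le C\widetilde U_+$ on $\{t_1\}\times K$. Indeed, for $|z|\le\rho$ the function $\widetilde U_+(t_1,\cdot)$ is bounded below by a positive constant. On the rest of $K$ it is at least $c\varphi(y)$, while $u(t_1,\cdot)$ is smooth up to the boundary and vanishes there.

By Lemma 5 and (4.7), it follows that $u\le C\widetilde U_+$ whenever $t>\max(t_1,Ma(\xi)^2)$. If instead $t_1<t\le Ma(\xi)^2$, then $u/g\le1/g\le Ce^{C\xi^{2\alpha\theta}}$, and $2\alpha\theta<1$. Using Lemma 4(b), we conclude that
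$$u(t,z)\le Ce^{C|z|}g(t)\qquad(t>t_1,\ z\in D).\tag{4.8}$$

*The contribution of $K$ is negligible.* The killed heat kernel satisfies $p_1^D\le1$. Symmetry and the semigroup property therefore give
$$p^D_{2T+1}(z,z')\le u(T,z)\,u(T,z').$$
Take $T=(t-t_1-1)/2$. For fixed $z$, (4.8) yields
$$P_z(\tau>t-t_1,\ B_{t-t_1}\in K)\le Cg(T)^2=o(g(t)),$$
because $2^{1-\theta}>1$.

The functions $u$ and $\widetilde U_\pm$ are bounded on $\{t_1\}\times K$. So Lemma 5 and (4.7) give, for fixed $z$,
$$(1-\varepsilon)c_\Omega\widetilde U_--o(g)\le u\le(1+\varepsilon)c_\Omega\widetilde U_++o(g).$$

Let $\underline h(z)$ and $\overline h(z)$ be the lower and upper limits of $u(t,z)/(c_\Omega g(t))$ as $t\to\infty$. The barriers do not depend on $\varepsilon$. Let $t\to\infty$ and then $\varepsilon\to0$, using (4.5) and Lemma 4(b). For large $\xi$ we obtain
$$(1-C\xi^{\alpha-1})H(\xi)\varphi(y)\le\underline h\le\overline h\le(1+C\xi^{\alpha-1})H(\xi)\varphi(y).\tag{4.9}$$

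### 4.4 Existence of the limit

Let $P^D_T$ denote the killed semigroup. We have $u(t+T,\cdot)=P_T^Du(t,\cdot)$ and $g(t+T)/g(t)\to1$. Fatou's lemma, with the domination (4.8), gives
$$\overline h\le P_T^D\overline h,\qquad\underline h\ge P_T^D\underline h.$$
By (4.8) and (4.9), for every $\varepsilon>0$ there is $C_\varepsilon$ such that $\overline h-\underline h\le\varepsilon\underline h+C_\varepsilon$ on $D$. Therefore
$$\overline h-\underline h\le P_T^D(\overline h-\underline h)\le\varepsilon\underline h+C_\varepsilon u(T,\cdot).$$
Letting $T\to\infty$ and then $\varepsilon\to0$ shows that $\overline h=\underline h=:\tilde h$.

It follows that $\tilde h=P_T^D\tilde h$ for all $T$, so $\tilde h$ is harmonic. By Cauchy–Schwarz and (4.8), $\tilde h\le Cu(1,\cdot)^{1/2}$ on bounded sets. Hence $\tilde h$ vanishes at regular boundary points. Since $\xi-x=o(a(x))$, we have $H(\xi)\sim H(x)$. So (4.9) gives
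$$\tilde h(x,a(x)y)\sim H(x)\varphi(y),\quad\text{uniformly in }y.\tag{4.10}$$

### 4.5 Identification of the limit

It remains to show that $\tilde h$ is the function $h$ of (3.4). Let $\zeta$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\zeta_t=\zeta((x-t)/a(t))$.

The function $\zeta_t\tilde h$ is bounded, and $B_\tau$ is almost surely a regular point. For large $t$, Itô's formula therefore gives
$$\tilde h(z)=-\int_DG(z,\cdot)\,\Delta(\zeta_t\tilde h).$$
By (4.10), $\tilde h\circ\Psi_t^{-1}/H(t)\to e^{\kappa\sigma}\varphi(y)$. By elliptic estimates, the gradients converge in the interior and are locally bounded up to the boundary. Rescaling the integral and using (3.1), we get
$$\frac{\tilde h(z)}{N(t)H(t)}\to-\frac1{2\kappa}\int_0^1(\zeta''+2\kappa\zeta')\,d\sigma\int_\Omega\varphi^2=1.$$
Thus $\tilde h=h$, which completes the proof of Theorem A. $\square$
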